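# A short proof of the spear theorem for magnetic colloids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Côte, Courtès, Ferriere, Godard-Cadillac and Privat proved existence, uniqueness and quantitative spacing estimates for a straight chain of magnetic particles, called the spear. We give a short, self-contained proof of their theorem. Uniqueness follows by dilating one equilibrium until it touches another, and each spacing estimate follows from a single force-balance equation. No Hessian or matrix inversion is needed. The proof works under a weaker hypothesis, which in the dipolar case allows every repulsive exponent $\alpha>3$. It also shows that the known decay rate of the boundary layer is optimal. We include a short proof of their companion theorem on rings.

## 1. The theorem and previous work

Fix $A,B,B_0>0$ and $\alpha>\beta>1$. A system of $N\ge2$ particles, with positions $x_i\in\mathbb R^3$ and moments $m_i\in\mathbb S^2$, has energy

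$$
U=\sum_{i<j}\left(\frac{A}{|r_{ij}|^{\alpha}}+B_0\frac{m_i\cdot m_j}{|r_{ij}|^{\beta}}-(B+B_0)\frac{(m_i\cdot r_{ij})(m_j\cdot r_{ij})}{|r_{ij}|^{\beta+2}}\right),\qquad r_{ij}=x_i-x_j .
$$

We set $U=+\infty$ if two positions coincide. A *spear* is a configuration $x_i=p_ie_1$, $m_i=e_1$, where $e_1=(1,0,0)$. After relabelling, $p_1<\dots<p_N$, and its *gaps* are $h_k=p_{k+1}-p_k$. A configuration is *critical* if it is a critical point of $U$ on $(\mathbb R^3\times\mathbb S^2)^N$. Put

$$
\check h=\Big(\frac{\alpha A}{\beta B\zeta(\beta)}\Big)^{\frac1{\alpha-\beta}}
<\ \bar h=\Big(\frac{\alpha A\zeta(\alpha)}{\beta B\zeta(\beta)}\Big)^{\frac1{\alpha-\beta}}
<\ \hat h=\Big(\frac{\alpha A}{\beta B}\Big)^{\frac1{\alpha-\beta}},
$$

and let $d_k=\min(k,N-k)$ for $1\le k\le N-1$.

**Theorem 1.**

*(i) There is a spear that minimizes $U$ among spears, and it is critical.*

*(ii) Every critical spear satisfies $\check h\le h_k\le\hat h$ for all $k$.*

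*(iii) Suppose that*

$$
\frac{2^\alpha\zeta(\alpha)}{\alpha+1}\ \ge\ \frac{2^\beta\zeta(\beta)}{\beta+1}. \tag{H}
$$

*Then the critical spear is unique up to translation. There are constants $c,C>0$, depending only on $A,B,\alpha,\beta$, such that*

$$
c\,d_k^{1-\beta}\ \le\ h_k-\bar h\ \le\ C\,d_k^{1-\beta}\qquad(1\le k\le N-1). \tag{1}
$$

### Previous results

Ventevogel [2] proved that equal spacing minimizes the energy per particle of infinite Lennard-Jones chains. Gardner and Radin [3] proved that the finite chain with the classical Lennard-Jones potential has a unique ground state, which approaches equal spacing. Jansen, König, Schmidt and Theil [4] extended this to a class of potentials, using diagonal dominance of the Hessian. Luo, Xiang and Yip [5] used force balance to bound the gaps of all critical points for general exponents.

The best previous result for the present problem that I know is the main theorem of Côte, Courtès, Ferriere, Godard-Cadillac and Privat [1, Theorem 1.1]. It consists of (i), (ii) and the following statement. If $\alpha>\alpha_*(\beta)$, then the minimizing spear is unique up to translation, and

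$$
cN^{1-\beta}\ \le\ h_k-\bar h\ \le\ C\big(k^{1-\beta}+(N-k)^{1-\beta}\big). \tag{2}
$$

Here $\alpha_*(\beta)$ is the maximum of three explicit thresholds, with $\alpha_*(3)\approx33.21$ and $\alpha_*(6)\approx160.51$. Uniqueness of the critical spear alone is proved in [1] above a smaller threshold, about $4.9$ when $\beta=3$.

### Theorem 1 contains the theorem of [1]

Clearly (1) implies (2). One of the three thresholds defining $\alpha_*(\beta)$ is the unique zero in $(\beta,\infty)$ of

$$
\alpha\longmapsto(\alpha-\beta)\log2-\log\frac{(\alpha+1)(\alpha+2)\zeta(\beta)}{(\beta+1)(\beta+2)} .
$$

This function is convex and is negative at $\alpha=\beta$, so it is positive beyond that zero. Hence $\alpha>\alpha_*(\beta)$ gives

$$
2^{\alpha-\beta}>\frac{(\alpha+1)(\alpha+2)}{(\beta+1)(\beta+2)}\,\zeta(\beta)>\frac{\alpha+1}{\beta+1}\,\frac{\zeta(\beta)}{\zeta(\alpha)},
$$

which implies (H).

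### What is new

The main contribution is the proof of (iii). The proof in [1, §§2.3–2.4 and Appendix A.1] estimates every entry of the Hessian and applies Gershgorin's theorem. It then proves an off-diagonal decay theorem for inverse matrices by a Neumann series, and concludes with convolution estimates. Section 3 replaces all of this with a dilation argument and two scalar inequalities. No result of [1] is used.

The shorter proof also gives two improvements.

- Condition (H) holds for **all** $\alpha>\beta\ge5/2$ (Section 4). So no threshold is needed for dipoles ($\beta=3$) or for van der Waals attraction ($\beta=6$).
- The bounds in (1) match at **every** index $k$. The optimality of the upper bound in (2) at intermediate distances from the ends was left open in [1].

The dilation argument is in the style of Krasnosel'skii's uniqueness argument for concave operators [6]. The monotonicity it uses appears in [1, 4] as the sign of the off-diagonal Hessian entries. Testing equilibrium at an extremal gap is a familiar device [1, 5, 7]. We combine it with a weight given by the distance to the boundary, as in interior estimates for elliptic equations. The proofs of (i) and (ii) are condensed versions of those in [1].

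## 2. Force balance, and parts (i) and (ii)

We use an elementary case of symmetric criticality [8]. Regard $U$ as a function on $(\mathbb R^3\times\mathbb R^3)^N$. If an orthogonal map preserves $U$ and fixes a configuration, then by the chain rule it fixes $\nabla U$ at that configuration.

A spear is fixed by all rotations about its axis. Hence every $\nabla_{x_i}U$ and $\nabla_{m_i}U$ is parallel to $e_1=m_i$. So a spear is critical exactly when its gap vector $h\in(0,\infty)^{N-1}$ is a critical point of the restricted energy

$$
J(h)=\sum_I L(h_I),\qquad L(s)=As^{-\alpha}-Bs^{-\beta},\qquad h_I=\sum_{\ell\in I}h_\ell .
$$

Here and below, $I$ runs over the nonempty intervals of integers in $\{1,\dots,N-1\}$.

In Sections 2 and 3 we take $\hat h$ as the unit of length and rescale the energy, so that

$$
L'(s)=f(s):=s^{-\beta-1}-s^{-\alpha-1},\qquad
\hat h=1,\qquad \check h^{\alpha-\beta}=\frac1{\zeta(\beta)},\qquad \bar h^{\alpha-\beta}=\frac{\zeta(\alpha)}{\zeta(\beta)} .
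$$

The critical points of $J$, which we call *equilibria*, are the solutions of

$$
F_k(h):=\sum_{I\ni k}f(h_I)=0\qquad(1\le k\le N-1). \tag{3}
$$

Let $\nu_k(n)$ be the number of intervals $I\ni k$ with $n$ elements. Such an interval is determined by the position of $k$ in it, or by its left endpoint, or by its right endpoint. These have at most $n$, $k$ and $N-k$ possible values respectively. All $n$ positions occur when $n\le d_k$. Thus

$$
\nu_k(n)\le\min(n,d_k),\qquad\text{and}\qquad \nu_k(n)=n\ \text{ if }n\le d_k. \tag{4}
$$

**Proof of (i).** Since $L$ increases on $[1,\infty)$, replacing a gap larger than $1$ by $1$ lowers $J$. Since $L$ is bounded below and $L(0^+)=+\infty$, we have $J(h)\to+\infty$ as $\min_k h_k\to0$. By compactness $J$ attains its minimum on the open set $(0,\infty)^{N-1}$, and a minimizer is an equilibrium. ∎

**Proof of (ii).** If $h_k>1$, then every term of (3) is positive, which is impossible. Now let $h_k$ be the smallest gap, so that $h_I\ge|I|h_k$. By (3) and (4),

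$$
h_k^{-\alpha-1}\le\sum_{I\ni k}h_I^{-\alpha-1}=\sum_{I\ni k}h_I^{-\beta-1}\le\sum_{n\ge1}n\,(nh_k)^{-\beta-1}=\zeta(\beta)\,h_k^{-\beta-1}.
$$

Hence $h_k\ge\check h$. ∎

## 3. Proof of part (iii)

Condition (H) says that $(2\bar h)^{\alpha-\beta}\ge\frac{\alpha+1}{\beta+1}$. By the formula for $f$, it follows that

$$
\text{on }[2\bar h,\infty),\quad f\text{ is decreasing}\quad\text{and}\quad 0<\tfrac{\alpha-\beta}{\alpha+1}\,s^{-\beta-1}\le f(s)\le s^{-\beta-1}. \tag{5}
$$

The force across one gap of an infinite chain with constant spacing $y$ is

$$
\Phi(y):=\sum_{n\ge1}nf(ny)=\zeta(\beta)\,y^{-\alpha-1}\big(y^{\alpha-\beta}-\bar h^{\alpha-\beta}\big).
$$

So $\Phi(\bar h)=0$, and there is $\mu>0$ such that $\Phi(y)\ge\mu(y-\bar h)$ on $[\bar h,1]$. Let $\Lambda>0$ be a Lipschitz constant for $f$ on $[\bar h,1]$. Both $\mu$ and $\Lambda$ depend only on $\alpha$ and $\beta$.

### Uniqueness

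**Lemma 2.** *Let $h$ be an equilibrium. Let $g\in[\bar h,\infty)^{N-1}$ satisfy $F_k(g)\le0$ for all $k$. Then $g\le h$ coordinatewise.*

*Proof.* Let $\lambda=\max_\ell g_\ell/h_\ell$, attained at $\ell=k$. Then $\lambda h_k=g_k$, and $\lambda h_I\ge g_I\ge2\bar h$ whenever $|I|\ge2$. By (5), $F_k(\lambda h)\le F_k(g)\le0$. On the other hand, (3) gives

$$
F_k(\lambda h)=\big(\lambda^{-\beta-1}-\lambda^{-\alpha-1}\big)\sum_{I\ni k}h_I^{-\beta-1},
$$

which is positive if $\lambda>1$. Hence $\lambda\le1$. ∎

The lemma applies to $g=(\bar h,\dots,\bar h)$. Indeed, $\nu_k(1)=1$, so (4) and (5) give

$$
F_k(g)=\sum_{n\ge1}\nu_k(n)f(n\bar h)\le\Phi(\bar h)=0 .
$$

Thus all gaps of every equilibrium are at least $\bar h$. The lemma therefore applies to any two equilibria, in either order, and shows that they are equal.

From now on $h$ is the unique equilibrium and $u_k=h_k-\bar h$. We know that $\bar h\le h_k\le1$.

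### The lower bound

Subtract $\Phi(\bar h)=0$ from $F_k(h)=0$, and use $f(h_I)\le f(|I|\bar h)$ for $|I|\ge2$. This gives

$$
\Lambda u_k\ \ge\ f(h_k)-f(\bar h)\ \ge\ \sum_{n\ge2}\big(n-\nu_k(n)\big)f(n\bar h).
$$

By (4) and (5), every term is nonnegative, and $n-\nu_k(n)\ge n/2$ for $n\ge2d_k$. Hence

$$
u_k\ \ge\ \frac{\alpha-\beta}{2\Lambda(\alpha+1)\bar h^{\beta+1}}\sum_{n\ge2d_k}n^{-\beta}\ \ge\ c\,d_k^{1-\beta}.
$$

### The upper bound

Define $\varepsilon\in(0,1)$ by $(1-\varepsilon)^{1-\beta}=1+\frac{\mu}{2\Lambda}$. Choose $k$ to maximize $d_k^{\beta-1}u_k$. It suffices to bound this maximum independently of $N$. Put

$$
\rho=\varepsilon d_k,\qquad y=\max_{|\ell-k|\le\rho}h_\ell\ \in[h_k,1].
$$

If $|\ell-k|\le\rho$, then $d_\ell\ge(1-\varepsilon)d_k$, so the choice of $k$ gives $u_\ell\le(1-\varepsilon)^{1-\beta}u_k$. Therefore

$$
f(y)-f(h_k)\le\Lambda(y-h_k)\le\frac\mu2\,u_k,\qquad\text{while}\qquad\Phi(y)\ge\mu u_k . \tag{6}
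$$

Now consider the equation $F_k(h)=0$. For $2\le n\le\rho$ there are exactly $n$ intervals $I\ni k$ with $n$ elements, by (4). Each satisfies $2\bar h\le h_I\le ny$, so $f(h_I)\ge f(ny)$. All other terms with $|I|\ge2$ are positive. Using (5) and (6), we obtain

$$
\begin{aligned}
0&\ \ge\ f(h_k)+\sum_{2\le n\le\rho}nf(ny)\\
&\ =\ \Phi(y)-\big(f(y)-f(h_k)\big)-\sum_{n>\max(1,\rho)}nf(ny)\\
&\ \ge\ \frac\mu2\,u_k-\bar h^{-\beta-1}\sum_{n>\rho}n^{-\beta}.
\end{aligned}
$$

For every $\rho>0$ the last sum is at most $\frac{\beta}{\beta-1}\rho^{1-\beta}$: keep its first term and compare the rest with an integral. Hence

$$
d_k^{\beta-1}u_k\ \le\ \frac{2\beta\,\varepsilon^{1-\beta}}{(\beta-1)\,\mu\,\bar h^{\beta+1}} .
$$

The right side depends only on $\alpha$ and $\beta$. Restoring the unit of length multiplies $c$ and $C$ by $\hat h$. This completes the proof of Theorem 1, and hence of [1, Theorem 1.1]. ∎

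## 4. The range of condition (H)

This section is needed only for the improvement over [1].

**Proposition 3.** *Condition (H) holds whenever $\alpha>\beta\ge5/2$.*

*Proof.* Condition (H) reads $\psi(\alpha)\ge\psi(\beta)$, where $\psi(s)=s\log2+\log\zeta(s)-\log(s+1)$. By Hölder's inequality $\log\zeta$ is convex, so $\psi$ is convex. It therefore suffices to check that $\psi'(5/2)>0$.

Since $t^{-5/2}\log t$ decreases for $t\ge2$,

$$
-\zeta'(5/2)\le2^{-5/2}\log2+\int_2^\infty t^{-5/2}\log t\,dt=2^{-5/2}\Big(\frac73\log2+\frac89\Big)<0.45 .
$$

Also $\zeta(5/2)>1+2^{-5/2}>1.17$. Hence $\psi'(5/2)>\log2-\frac{0.45}{1.17}-\frac27>0$. ∎

The authors of [1] expect uniqueness for all $\alpha>\beta>1$. Theorem 1 and Proposition 3 confirm this for $\beta\ge5/2$. We make no claim about uniqueness when (H) fails.

## 5. The ring

For completeness we also prove the second theorem of [1], its Theorem 1.3. Symmetry replaces the gradient computations of [1, Appendix A.3], and the asymptotic step follows [1]. We return to the original units.

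For $N\ge3$, put $\theta_j=\pi j/N$. The *ring* of radius $r$ is the configuration

$$
x_j=r(\cos2\theta_j,\ \sin2\theta_j,\ 0),\qquad m_j=(-\sin2\theta_j,\ \cos2\theta_j,\ 0),
$$

with indices taken modulo $N$. Define

$$
S_N=\sum_{j=1}^{N-1}\frac1{\sin^\alpha\theta_j},\qquad
T_N=\sum_{j=1}^{N-1}\frac{B\cos^2\theta_j+B_0\sin^2\theta_j}{\sin^\beta\theta_j},\qquad
E_N=\frac1{N^2}\sum_{j=1}^Nj^{2-\beta}.
$$

The quantity $E_N$ has order $N^{-2}$ if $\beta>3$, order $N^{-2}\log N$ if $\beta=3$, and order $N^{1-\beta}$ if $1<\beta<3$. In all cases $N^{-2}+N^{1-\beta}=O(E_N)$.

**Theorem 4 ([1]).** *For all $\alpha>\beta>1$ and $N\ge3$, exactly one ring is critical. Its radius is*

$$
r_N=\frac12\Big(\frac{\alpha AS_N}{\beta T_N}\Big)^{\frac1{\alpha-\beta}} .
$$

*As $N\to\infty$, we have $r_N\sim N\bar h/(2\pi)$ and $|x_{j+1}-x_j|=\bar h+O(E_N)$.*

*Proof.* Let $Q=\operatorname{diag}(1,-1,-1)$. The map $(x_j,m_j)_j\mapsto(Qx_{-j},-Qm_{-j})_j$ preserves $U$ and fixes the ring. So does the reflection of all positions and moments in the plane of the ring. Hence $\nabla_{x_0}U$ is parallel to $x_0$, and $\nabla_{m_0}U$ is parallel to $m_0$.

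By rotational symmetry the same holds at every particle, with equal radial forces. So the ring is critical exactly when the derivative of its energy with respect to $r$ vanishes.

The chord from $x_0$ to $x_j$ has length $2r\sin\theta_j$ and makes the angle $\theta_j$ with both $m_0$ and $m_j$. Also $m_0\cdot m_j=\cos2\theta_j$. The energy of the ring is therefore

$$
\frac N2\Big(AS_N(2r)^{-\alpha}-T_N(2r)^{-\beta}\Big),
$$

and its only critical point is $r_N$.

For the asymptotics, pair the terms $j$ and $N-j$ in $S_N$ and $T_N$. Uniformly for $1\le j\le N/2$,

$$
\sin\theta_j=\theta_j\,e^{O(j^2/N^2)},\qquad B\cos^2\theta_j+B_0\sin^2\theta_j=B+O(j^2/N^2).
$$

Since $\alpha>\beta$ and $\sum_{j\ge N/2}j^{-\beta}=O(E_N)$, it follows that

$$
(\pi/N)^\alpha S_N=2\zeta(\alpha)+O(E_N),\qquad(\pi/N)^\beta T_N=2B\zeta(\beta)+O(E_N).
$$

Thus $2\pi r_N/N=\bar h+O(E_N)$, and $|x_{j+1}-x_j|=2r_N\sin(\pi/N)=\bar h+O(E_N)$. ∎
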